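\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Om}{\Omega}
\newcommand{\dOm}{{\partial\Omega}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ol}{\overline}
\newcommand{\sI}{{\mathsf I}}
\newcommand{\sK}{{\mathsf K}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
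\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Jost--Pais Formulas in Higher Dimensions]{Jost--Pais Formulas in Higher Dimensions and Optimal Trace Ideals on the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reduce modified Fredholm determinants of non-self-adjoint Schr\"odinger operators on $\Om\subset\bbR^n$, $n\geq2$, to determinants on $\dOm$. The known formula for the ratio of the Neumann and Dirichlet determinants is extended to all open sets, assuming only that the Neumann Birman--Schwinger operator lies in the relevant trace ideal. For Lipschitz domains and $V\in L^p(\Om)$, $n/2\leq p\leq\infty$, $p>1$, the boundary operator differs from the identity by an element of the Schatten--Lorentz ideal $\cB_{r,p}$, $r=(n-1)p/(2p-1)$, and this ideal is optimal on every such domain. Fractal boundaries are treated as well.

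We then dispense with the ratio: each of the two determinants is shown to be a limit of boundary determinants of Jost operators. This extends the formula of Jost and Pais itself to non-radial potentials in every dimension.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

Perturbation determinants locate the eigenvalues of non-self-adjoint operators, but they are hard to compute. For a Schr\"odinger operator on $(0,\infty)$ with integrable potential $V=uv$, they can be read off from one solution at one point. If $f_+(z,\cdot)$ denotes the Jost solution, then the theorem of Jost and Pais \cite{JP51} and its Neumann counterpart (see \cite[Sect.\ 6]{GLMZ05}) assert that
\begin{equation}\label{1.1}
\det\big(I+K^D(z)\big)=f_+(z,0),\qquad
\det\big(I+K^N(z)\big)=\frac{f_+'(z,0)}{iz^{1/2}},\qquad z\in\bbC\setminus[0,\infty).
\end{equation}
Here $K^D(z)$ and $K^N(z)$ are the closures of $u(H_0^D-z)^{-1}v$ and $u(H_0^N-z)^{-1}v$, and $H_0^D$, $H_0^N$ are the Dirichlet and Neumann Laplacians.

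Gesztesy, Latushkin, Mitrea, and Zinchenko \cite[Theorem 6.11]{GLMZ05} extended the \emph{quotient} of these two identities to domains $\Om\subset\bbR^n$, $n=2,3$, with compact $C^{1,s}$ boundary, $s>1/2$, and to $V\in L^2(\Om)$. The most general version known to us is due to Gesztesy, Mitrea, and Zinchenko \cite[Theorem 1.3]{GMZ07}. It reads
\begin{equation}\label{1.2}
\frac{{\det}_k(I+K^N(z))}{{\det}_k(I+K^D(z))}
={\det}_k\big(M(z)M_0(z)^{-1}\big)\,e^{\tr(T_k(z))},
\end{equation}
where $M$ and $M_0$ are the Dirichlet-to-Neumann maps with and without potential and $T_k(z)$ is of trace class. There $\dOm$ is compact, and $\Om$ is of class $C^{1,s}$, $s>1/2$, or convex, or Lipschitz with a uniform exterior ball condition. The potential lies in $L^p(\Om)$, with $p>4/3$ for $n=2$ and $p>n/2$ for $n\geq3$, and $k\geq p$. Both papers remark that a direct extension of \eqref{1.1} appears to be difficult.

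Reductions of a single determinant are known in other settings: for potentials on the line with values in the trace class \cite{CGPST14}, and for Galerkin truncations of problems on cylinders \cite{GLZ08}. Boundary determinants also serve as Evans functions for partial differential equations \cite{CLS22}.

The paper is organized as follows. Section \ref{s2} introduces a determinant $\Det_k$ for operators depending on a coupling constant. It is an ordinary Fredholm determinant from which the first $k-1$ orders of perturbation theory have been removed. In Section \ref{s3} we prove (Theorem \ref{t3.3})
\begin{equation}\label{1.3}
\frac{{\det}_k(I+K^N(z))}{{\det}_k(I+K^D(z))}=\Det_k\big(M(z)M_0(z)^{-1}\big),
\end{equation}
as well as \eqref{1.2} with an explicit $T_k(z)$. Here $\Om$ is an arbitrary open set, and the only assumption on $V$ is $K^N(-1)\in\cB_k$.

Section \ref{s4} determines how much regularization the boundary operator needs. For an extension domain whose boundary is compact and of dimension $d$ in the sense of \eqref{4.1}, and for $V\in L^p(\Om)$, $n/2\leq p\leq\infty$, $p>1$, we obtain (Theorem \ref{t4.3})
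\begin{equation}\label{1.4}
M(z)M_0(z)^{-1}-I\in\cB_{r,p},\qquad r=\frac{dp}{2p-n+d}.
\end{equation}
Lipschitz domains correspond to $d=n-1$, and on none of them can $\cB_{r,p}$ be replaced by a smaller ideal (Theorem \ref{t4.4}). In the plane $r<1$, so the unmodified Fredholm determinant of $M(z)M_0(z)^{-1}$ exists, as it does on the half-line.

Section \ref{s5} contains our principal result, the extension of \eqref{1.1} itself. We define Jost solutions by an integral equation whose kernel is of Volterra type in the first $L$ partial waves. The Jost operators $\cF_L^D(z)$ and $\cF_L^N(z)$ take the Dirichlet and Neumann data of a free solution to those of the corresponding Jost solution. For $V$ of bounded support, Theorem \ref{t5.3} states that
\begin{equation}\label{1.5}
{\det}_k\big(I+K^\sharp(z)\big)=\lim_{L\to\infty}\Det_k\big(\cF^\sharp_L(z)\big),\qquad \sharp\in\{D,N\}.
\end{equation}
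Potentials of unbounded support require one more limit, which removes a cutoff. This covers all domains and potentials in \cite{GLMZ05} and \cite{GMZ07}, and also the critical class $L^{n/2}$, $n\geq3$. For $n\leq4$ every $k>n/2$ is admitted. For $n\geq5$ our proof requires $k\geq n-1$. The analytic input is a Carleman estimate in trace ideals, which is proved in Appendix \ref{sA}.

Our notation is as follows. Hilbert spaces are complex and separable, and scalar products are linear in the second entry. The singular values of a compact operator $A$ are $s_1(A)\geq s_2(A)\geq\cdots$. A sequence belongs to the Lorentz space $\ell^{s,q}$ if its nonincreasing rearrangement $(a_j^*)$ satisfies $(j^{1/s-1/q}a_j^*)_{j\in\bbN}\in\ell^q$. We write $A\in\cB_{s,q}$ if $(s_j(A))\in\ell^{s,q}$, and $\cB_s=\cB_{s,s}$. For the modified determinants ${\det}_k$ we refer to \cite[Ch.\ 9]{Si05}. A function and the operator of multiplication by it are denoted by the same symbol, $\one_E$ is the indicator function of $E$, and $|E|$ is its Lebesgue measure. Positive constants $c$, $C$ may change from line to line.

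\section{Renormalized Determinants}\label{s2}

This section is purely operator theoretic.

\begin{hypothesis}\label{h2.1}
Let $\cK$ and $\cG$ be Hilbert spaces and $k\in\bbN$. Suppose that $K\in\cB_k(\cK)$, $X\in\cB_{2k}(\cG,\cK)$, $Y\in\cB_{2k}(\cK,\cG)$, and $-1\in\rho(K)$.
\end{hypothesis}

For $\alpha=1$ and for $\alpha\in\bbC$ near $0$, put
\begin{equation}\label{2.1}
F(\alpha)=I+\alpha Y(I+\alpha K)^{-1}X,\qquad F=F(1).
\end{equation}
Near $\alpha=0$ one has $F(\alpha)=I+\sum_{j\geq1}\alpha^jF_j$ and $\ln F(\alpha)=\sum_{j\geq1}\alpha^jQ_j$, where
\begin{equation}\label{2.2}
F_j=Y(-K)^{j-1}X,\qquad
Q_j=\sum_{i=1}^j\frac{(-1)^{i-1}}{i}\sum_{j_1+\dots+j_i=j}F_{j_1}\cdots F_{j_i}.
\end{equation}

\begin{definition}\label{d2.2}
The \emph{renormalized determinant} of the family \eqref{2.1} is
\begin{equation}\label{2.3}
\Det_k(F)=\det\big(Fe^{-Q}\big),\qquad Q=Q_1+\dots+Q_{k-1}.
\end{equation}
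\end{definition}

This number depends on the family $F(\cdot)$, but not on its representation \eqref{2.1}. For example, $\Det_1(F)=\det(F)$ and $\Det_2(F)=\det(Fe^{-F_1})$. For a linear family, $\Det_k(F)={\det}_k(F)$. In our applications the family is always obtained by replacing $V$ with $\alpha V$, so $Q$ is a polynomial of degree less than $k$ in the potential.

The next lemma takes the place of the product formula for ${\det}_k$, for which see \cite{BCGNSZ21} and \cite{KL22}. Expansions in a parameter are also used in \cite{KL22}.

\begin{lemma}\label{l2.3}
Assume Hypothesis \ref{h2.1}.\\
$(i)$ One has $Fe^{-Q}-I\in\cB_1(\cG)$ and
\begin{equation}\label{2.4}
{\det}_k(I+K+XY)={\det}_k(I+K)\,\Det_k(F).
\end{equation}
$(ii)$ If $X,Y\in\cB_{2m}$ for some $m\in\{1,\dots,k\}$, then
\begin{equation}\label{2.5}
T_{k,m}=\sum_{i=1}^{m-1}\frac{(-1)^{i-1}}{i}(F-I)^i-Q\in\cB_1(\cG),\qquad
\Det_k(F)={\det}_m(F)\,e^{\tr(T_{k,m})}.
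\end{equation}
\end{lemma}

\begin{proof}
$(i)$ Call $j_1+\dots+j_i$ the weight of the monomial $F_{j_1}\cdots F_{j_i}$. By H\"older's inequality $F_j\in\cB_{k/j}$, so monomials of weight at least $k$ are of trace class. The same holds for the last terms in
\begin{equation}\label{2.6}
F=I+\sum_{j=1}^{k-1}F_j+Y(-K)^{k-1}(I+K)^{-1}X,\qquad
e^{-Q}=\sum_{i=0}^{k-1}\frac{(-Q)^i}{i!}+Q^kh(Q),
\end{equation}
where $h$ is an entire function. Multiply the two expansions. The monomials of weight $1,\dots,k-1$ cancel, since
$F(\alpha)\exp(-\sum_{j<k}\alpha^jQ_j)=I+O(\alpha^k)$. Hence $Fe^{-Q}-I\in\cB_1$. The same computation shows that this operator depends continuously, in trace norm, on $(K,X,Y)$ in the open subset of $\cB_k\times\cB_{2k}\times\cB_{2k}$ where $-1\in\rho(K)$.

Since ${\det}_k(I+\cdot)$ is continuous on $\cB_k$, it suffices to prove \eqref{2.4} for $K$, $X$, $Y$ of finite rank. Then $\det(I+AB)=\det(I+BA)$ gives
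\begin{equation}\label{2.7}
\det F(\alpha)=\frac{\det(I+\alpha(K+XY))}{\det(I+\alpha K)}.
\end{equation}
Taking logarithms near $\alpha=0$, one finds
$\tr(Q_j)=(-1)^{j-1}j^{-1}\tr((K+XY)^j-K^j)$.
Now \eqref{2.4} follows from \eqref{2.7} at $\alpha=1$ and from
\begin{equation}\label{2.8}
{\det}_k(I+A)=\det(I+A)\exp\bigg(\sum_{j=1}^{k-1}\frac{(-1)^j}{j}\tr(A^j)\bigg),\qquad A\in\cB_1.
\end{equation}

$(ii)$ By \eqref{2.6}, $(F-I)^i$ agrees modulo $\cB_1$ with the sum of all monomials with $i$ factors and weight less than $k$. Thus, modulo $\cB_1$, only monomials with at least $m$ factors remain in $T_{k,m}$. These are of trace class, because each $F_j$ lies in $\cB_m$. Again, $T_{k,m}\in\cB_1$ depends continuously on $(K,X,Y)\in\cB_k\times\cB_{2m}\times\cB_{2m}$. For operators of finite rank, the identity in \eqref{2.5} follows from \eqref{2.8} with $m$ in place of $k$.
\end{proof}

\section{A General Reduction to the Boundary}\label{s3}

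For a measurable function $V\colon\Om\to\bbC$ we set $v=|V|^{1/2}$ and $u=e^{i\arg(V)}v$.

\begin{hypothesis}\label{h3.1}
Let $\Om\subset\bbR^n$, $n\geq2$, be open and nonempty, and let $k\in\bbN$. Suppose that $v\in\cB_{2k}(H^1(\Om),L^2(\Om))$.
\end{hypothesis}

Let $H^D$ and $H^N$ be the operators in $L^2(\Om)$ associated with the form
$\int_\Om(\ol{\nabla\phi}\cdot\nabla\psi+V\ol\phi\psi)\,d^nx$ on $H^1_0(\Om)$ and $H^1(\Om)$, respectively. They are m-sectorial, since a compact form perturbation has relative bound zero. For $V=0$ we write $H_0^D$ and $H_0^N$. Throughout, $\sharp$ stands for $D$ or $N$.

One has $z\in\rho(H^\sharp)$ precisely when the form of $H^\sharp-z$ defines an isomorphism of the form domain onto its antidual. For $V=0$, let $R_0^\sharp(z)$ be the inverse of this isomorphism. Regarding $v$ also as a map from $L^2(\Om)$ into the antidual, we have
\begin{equation}\label{3.1}
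K^\sharp(z)=uR_0^\sharp(z)v\in\cB_k(L^2(\Om)),\qquad z\in\rho(H_0^\sharp).
\end{equation}
Since $I+AB$ and $I+BA$ are simultaneously invertible, such a point $z$ lies in $\rho(H^\sharp)$ if and only if $-1\in\rho(K^\sharp(z))$. If $A$ denotes $v\colon H^1(\Om)\to L^2(\Om)$, then $K^N(-1)=e^{i\arg(V)}AA^*$. Thus Hypothesis \ref{h3.1} says no more than $K^N(-1)\in\cB_k$.

As boundary spaces we use $\cG^D=H^1(\Om)/H_0^1(\Om)$ and its antidual $\cG^N$. The Dirichlet trace $\ga_D$ is the quotient map. On
\[
\cD=\{\psi\in H^1(\Om)\,|\,\Delta\psi\in L^2(\Om)+vL^2(\Om)\}
\]
the Neumann trace $\ga_N\colon\cD\to\cG^N$ is defined by
\begin{equation}\label{3.2}
\langle\ga_D\phi,\ga_N\psi\rangle=\int_\Om\big(\ol{\nabla\phi}\cdot\nabla\psi+\ol\phi\,\Delta\psi\big)\,d^nx,\qquad\phi\in H^1(\Om).
\end{equation}
The right-hand side vanishes for $\phi\in H_0^1(\Om)$, so this is meaningful. For a Lipschitz domain with compact boundary, $\cG^D=H^{1/2}(\dOm)$, $\cG^N=H^{-1/2}(\dOm)$, and the traces are the usual ones.

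Let
\[
\cN_z=\{\psi\in H^1(\Om)\,|\,(-\Delta-z)\psi=0\},
\]
equipped with the norm of $H^1(\Om)$. In particular, $\cN_{-1}=H^1(\Om)\ominus H^1_0(\Om)$. For $z\in\rho(H_0^\sharp)$, the map $\ga_\sharp\colon\cN_z\to\cG^\sharp$ has a bounded inverse $P^\sharp(z)$, given by
\[
P^D(z)\ga_D\phi=\phi-R_0^D(z)(-\Delta-z)\phi,\qquad P^N(z)=R_0^N(z)\ga_D^*.
\]
Uniqueness for the two boundary value problems yields
\begin{equation}\label{3.3}
\psi=R_0^\sharp(z)(-\Delta-z)\psi+P^\sharp(z)\ga_\sharp\psi,\qquad\psi\in\cD.
\end{equation}

The following lemma compares $R_0^\sharp(z)$ with an arbitrary right inverse of $-\Delta-z$. Both \eqref{1.3} and \eqref{1.5} will be derived from it.

\begin{lemma}\label{l3.2}
Assume Hypothesis \ref{h3.1} and let $z\in\rho(H_0^\sharp)$. Suppose that $S\in\cB_{2k}(L^2(\Om),H^1(\Om))$ satisfies $(-\Delta-z)Sf=vf$ for all $f\in L^2(\Om)$, and that $-1\in\rho(uS)$. Then, for $\psi_0\in\cN_z$ and for $\alpha=1$ or $\alpha$ near $0$, the equation
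\begin{equation}\label{3.4}
\psi=\psi_0-\alpha Su\psi
\end{equation}
has a unique solution $\psi\in H^1(\Om)$, and $(-\Delta+\alpha V-z)\psi=0$. The operators $F(\alpha)\colon\ga_\sharp\psi_0\mapsto\ga_\sharp\psi$ in $\cG^\sharp$ form a family of the type \eqref{2.1}, and
\begin{equation}\label{3.5}
{\det}_k\big(I+K^\sharp(z)\big)={\det}_k(I+uS)\,\Det_k(F).
\end{equation}
\end{lemma}

\begin{proof}
The unique solution of \eqref{3.4} is $\psi=\psi_0-\alpha S(I+\alpha uS)^{-1}u\psi_0$. Applying $-\Delta-z$ to \eqref{3.4} gives the differential equation, and hence $\psi\in\cD$. Therefore \eqref{2.1} holds with
\begin{equation}\label{3.6}
K=uS,\qquad X=uP^\sharp(z),\qquad Y=-\ga_\sharp S.
\end{equation}
Clearly $K\in\cB_k$ and $X,\ga_DS\in\cB_{2k}$. Also $\ga_NS\in\cB_{2k}$, because
\begin{equation}\label{3.7}
\langle\ga_D\phi,\ga_NSf\rangle=(\nabla\phi,\nabla Sf)_{L^2}-z(\phi,Sf)_{L^2}-(v\phi,f)_{L^2}.
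\end{equation}
By \eqref{3.3}, $S=R_0^\sharp(z)v+P^\sharp(z)\ga_\sharp S$, so $K+XY=K^\sharp(z)$. Now apply Lemma \ref{l2.3}\,$(i)$.
\end{proof}

For $z\in\rho(H^D)$, the Dirichlet-to-Neumann map $M(z)\colon\cG^D\to\cG^N$ sends $\ga_D\psi$ to $\ga_N\psi$, where $\psi\in H^1(\Om)$ solves $(-\Delta+V-z)\psi=0$. For $V=0$ it is denoted by $M_0(z)$. It is boundedly invertible for $z\in\rho(H_0^D)\cap\rho(H_0^N)$.

\begin{theorem}\label{t3.3}
Assume Hypothesis \ref{h3.1} and let $z\in\rho(H^D)\cap\rho(H_0^D)\cap\rho(H_0^N)$. Then
\begin{equation}\label{3.8}
M(z)M_0(z)^{-1}=I+\big[vP^D(\ol z)\big]^*\big[I+K^D(z)\big]^{-1}uP^N(z)
\end{equation}
and
\begin{equation}\label{3.9}
\begin{split}
\frac{{\det}_k(I+K^N(z))}{{\det}_k(I+K^D(z))}
&=\Det_k\big(M(z)M_0(z)^{-1}\big)\\
&={\det}_k\big(M(z)M_0(z)^{-1}\big)e^{\tr(T_{k,k}(z))}.
\end{split}
\end{equation}
Here $T_{k,k}(z)$ is given by \eqref{2.2} and \eqref{2.5} with $K=K^D(z)$, $X=uP^N(z)$, and $Y=[vP^D(\ol z)]^*$.
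\end{theorem}

\begin{proof}
Apply Lemma \ref{l3.2} with $\sharp=N$ and $S=R_0^D(z)v$. In \eqref{3.4} one then has $\ga_D\psi=\ga_D\psi_0$, so $F(\alpha)$ is the operator $M(z)M_0(z)^{-1}$ for the potential $\alpha V$. If $\phi\in\cN_{\ol z}$, the first two terms on the right of \eqref{3.7} cancel, since $Sf\in H_0^1(\Om)$. Hence $-\ga_NS=[vP^D(\ol z)]^*$, which proves \eqref{3.8}. Finally, \eqref{3.9} follows from \eqref{3.5} and Lemma \ref{l2.3}\,$(ii)$.
\end{proof}

\begin{remark}\label{r3.4}
$(i)$ For $k=2$ one finds $T_{2,2}=-YK(I+K)^{-1}X$, which is the exponent in \cite[Theorem 6.11]{GLMZ05}. In \cite{GLMZ05} and \cite{GMZ07} the boundary operator acts in $L^2(\dOm)$ rather than in $H^{-1/2}(\dOm)$. This does not affect the determinant. Indeed, an operator which is compact in both spaces has the same nonzero eigenvalues and algebraic multiplicities in both, because its Riesz projections have finite rank and agree on the dense subspace $L^2(\dOm)$.\\
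$(ii)$ The definitions of this section and formula \eqref{3.8} remain valid for every $V\in L^\infty(\Om)$. For them, compactness of $v$ served only to make the forms closed and sectorial.\hfill$\diamond$
\end{remark}

\section{Optimal Trace Ideals}\label{s4}

The outer factors in \eqref{3.8} involve only the restrictions of $u$ and $v$ to solutions of the free equation. These restrictions have much smaller singular values than $u$ and $v$ themselves. We write $\delta(x)=\dist(x,\dOm)$, and $l(R)$ for the side length of a cube $R$.

\begin{hypothesis}\label{h4.1}
$(i)$ Let $\Om\subset\bbR^n$, $n\geq2$, be open with compact, nonempty boundary. Suppose that there is a bounded extension operator $\cE\colon H^1(\Om)\to H^1(\bbR^n)$, and that for some $d\in[n-1,n)$,
\begin{equation}\label{4.1}
|\{x\in R\,|\,\delta(x)<t\,l(R)\}|\leq Ct^{n-d}|R|
\end{equation}
for all $t>0$ and all cubes $R$ with $l(R)\leq1$.\\
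$(ii)$ Let $n/2\leq p\leq\infty$ and $p>1$, and define $r$ by
\begin{equation}\label{4.2}
\frac1r=\frac1p+\frac1d\Big(2-\frac np\Big).
\end{equation}
\end{hypothesis}

Condition \eqref{4.1} holds if $\dOm$ is Ahlfors $d$-regular. Thus every Lipschitz domain with compact boundary satisfies $(i)$ with $d=n-1$. The von Koch snowflake, which is an extension domain by \cite{Jo81}, satisfies it with $d=\ln4/\ln3$. As $p$ increases from $n/2$ to $\infty$, $r$ decreases from $n/2$ to $d/2$.

We recall that for $W\in L^{2p}(\bbR^n)$,
\begin{equation}\label{4.3}
\begin{aligned}
\|W(1-\Delta)^{-1/2}\|_{\cB_{2p}}&\leq C\|W\|_{L^{2p}},&& n/2<p<\infty,\\
\|W(-\Delta)^{-1/2}\|_{\cB_{n,\infty}}&\leq C\|W\|_{L^n},&& p=n/2,\ n\geq3,
\end{aligned}
\end{equation}
by \cite[Theorem 4.1]{Si05} and \cite{Cw77}, respectively. Under Hypothesis \ref{h4.1}, a potential $V\in L^p(\Om)$ therefore satisfies Hypothesis \ref{h3.1} if $k>n/2$ and either $k\geq p$ or $\Om$ is bounded.

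The discretization by Whitney cubes in the next proof follows the approach of Luecking \cite{Lu87} and Rochberg and Semmes \cite{RS89} to trace ideal estimates. For Toeplitz operators on square integrable harmonic functions in smooth domains, see \cite{BR16}.

\begin{lemma}\label{l4.2}
Assume Hypothesis \ref{h4.1} and let $z\in\rho(H_0^D)$. Then
\begin{equation}\label{4.4}
\big\|W|_{\cN_z}\big\|_{\cB_{2r,2p}(\cN_z,L^2(\Om))}\leq C(z)\|W\|_{L^{2p}(\Om)},\qquad W\in L^{2p}(\Om).
\end{equation}
\end{lemma}

\begin{proof}
Extend $W$ by zero and normalize $\|W\|_{L^{2p}}=1$. By the Sobolev embedding, $W$ is bounded from $H^1(\bbR^n)$ to $L^2(\bbR^n)$. In Steps 1--5 we take $z=-1$ and write $\cN=\cN_{-1}$.

\emph{Step 1: Reduction to a bounded region.} Suppose $\Om$ is unbounded. Choose $\chi\in C_0^\infty(\bbR^n)$ equal to $1$ near the compact set $\bbR^n\setminus\Om$, and a ball $B$ containing its support. For $\psi\in\cN$,
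\[
(1-\chi)\psi=(1-\Delta)^{-1}\big(2\nabla\chi\cdot\nabla\psi+\psi\Delta\chi\big)\quad\text{in }\bbR^n.
\]
By interior regularity, $\psi\mapsto2\nabla\chi\cdot\nabla\psi+\psi\Delta\chi$ is bounded from $\cN$ to $H_0^j(B)$ for every $j$. As a map into $L^2(\bbR^n)$ it thus lies in every $\cB_s$, $s>0$. Hence \eqref{4.4} holds for $W\one_{\Om\setminus B}$. From now on we may assume that $W$ vanishes outside a fixed ball $B$.

\emph{Step 2: Cubes.} Consider the maximal dyadic cubes $Q\subset\Om$ with $l(Q)\leq1$ whose closed concentric triples do not meet $\dOm$. They partition $\Om$. Let $\cW$ consist of those which meet $B$, and let $\cT$ consist of all dyadic cubes of side at most $1$ that contain a cube of $\cW$.

The family $\cT$ contains finitely many unit cubes. If $R\in\cT$ and $l(R)<1$, then the closed triple of the parent $R'$ of $R$ meets $\dOm$. Consequently,
\begin{equation}\label{4.5}
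\delta(x)<C\,l(R),\qquad x\in R\in\cT.
\end{equation}
For $Q\in\cW$, the function $\delta$ is comparable to $l(Q)$ on $2Q$, so the cubes $2Q$ have bounded overlap. By \eqref{4.1} and \eqref{4.5}, for each dyadic cube $R_0$ with $l(R_0)\leq1$,
\begin{equation}\label{4.6}
\sum_{\substack{R\in\cT,\ R\subset R_0\\ l(R)=2^{-i}l(R_0)}}|R|\leq C2^{-i(n-d)}|R_0|,\qquad i\geq0.
\end{equation}
In particular, $\cT$ contains at most $C2^{id}$ cubes of side $2^{-i}$.

\emph{Step 3: Model operators.} For $R\in\cT$, let $E_R\subset\Om$ be pairwise disjoint measurable sets with $|E_R|\leq\eta|R|$, and let $e_R$ be functions with $|e_R|\leq1$. Let $c_R$ be linear functionals on $\cN$ with
\begin{equation}\label{4.7}
\sum_{R\in\cT}l(R)^{n-2}|c_R(\psi)|^2\leq b^2\|\psi\|_{H^1(\Om)}^2.
\end{equation}
We claim that the operator $A\psi=\sum_Rc_R(\psi)e_R\one_{E_R}W$ satisfies
\begin{equation}\label{4.8}
\|A\|_{\cB_{2r,2p}}\leq Cb\,\eta^{(1-1/p)/2}.
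\end{equation}
Indeed, the functions $e_R\one_{E_R}W$ are orthogonal. So $(s_j(A))$ is dominated by the nonincreasing rearrangement of the numbers
\[
b\,l(R)^{1-n/2}\|W\|_{L^2(E_R)}\leq b\,\eta^{(1-1/p)/2}\,l(R)^\beta w_R,
\]
where $\beta=1-n/(2p)\geq0$ and $w_R=\|W\|_{L^{2p}(E_R)}$. One has $\|(w_R)\|_{\ell^{2p}}\leq1$, and by Step 2 the $j$th largest of the numbers $l(R)^\beta$ is at most $Cj^{-\beta/d}$. Hence
\[
s_{2j-1}(A)\leq Cb\,\eta^{(1-1/p)/2}j^{-\beta/d}w_j^*.
\]
Since $\beta/d=1/(2r)-1/(2p)$, this proves \eqref{4.8}.

\emph{Step 4: Oscillations.} Let $\psi\in\cN$, and let $\psi_Q$ be its mean over $Q\in\cW$. The components of $\nabla\psi$ solve $(1-\Delta)g=0$. As $l(Q)\leq1$, interior estimates give
\[
\sup_{(3/2)Q}|\partial^a(\psi-\psi_Q)|\leq C_a\,l(Q)^{1-|a|-n/2}\|\nabla\psi\|_{L^2(2Q)}
\]
for every multi-index $a$. Multiply $\psi-\psi_Q$ by a rescaled copy of a fixed cutoff function, equal to $1$ on $Q$ and supported in $(3/2)Q$, and expand in a Fourier series on $2Q$. On $Q$ this yields
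\begin{gather*}
\psi(x)-\psi_Q=\sum_{\mu\in\bbZ^n}c_{Q,\mu}(\psi)e^{i\pi\mu\cdot x/l(Q)},\\
|c_{Q,\mu}(\psi)|\leq C_j(1+|\mu|)^{-j}\,l(Q)^{1-n/2}\|\nabla\psi\|_{L^2(2Q)},\qquad j\in\bbN.
\end{gather*}
Put $A_\mu\psi=\sum_{Q\in\cW}c_{Q,\mu}(\psi)e^{i\pi\mu\cdot x/l(Q)}\one_QW$. By bounded overlap and \eqref{4.8},
\begin{equation}\label{4.9}
\|A_\mu\|_{\cB_{2r,2p}}\leq C_j(1+|\mu|)^{-j},\qquad j\in\bbN.
\end{equation}

\emph{Step 5: Means.} For $R\in\cT$ let $c_R(\psi)=(\cE\psi)_R-(\cE\psi)_{R'}$ if $l(R)<1$, and $c_R(\psi)=(\cE\psi)_R$ if $l(R)=1$. Then $\psi_Q=\sum_{R\in\cT,\,R\supset Q}c_R(\psi)$ for $Q\in\cW$. The $L^1$ Poincar\'e inequality on the cubes $R'\in\cT$ gives
\[
\sum_{R\in\cT}l(R)^{n-2}|c_R(\psi)|^2\leq\|\cE\psi\|_{L^2}^2
+C\sum_{R\in\cT}|R|\bigg(\frac1{|R|}\int_R|\nabla\cE\psi|\,d^nx\bigg)^2.
\]
Summing \eqref{4.6} over $i$ shows that $\sum_{R\in\cT,\,R\subset R_0}|R|\leq C|R_0|$ for all dyadic cubes $R_0$. By the dyadic Carleson embedding theorem, the last sum in the display is therefore at most $C\|\nabla\cE\psi\|_{L^2}^2$. Thus \eqref{4.7} holds with $b=C$.

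Let $E_{R,i}$ be the union of the cubes $Q\in\cW$ with $Q\subset R$ and $l(Q)=2^{-i}l(R)$. For fixed $i$ these sets are disjoint. By \eqref{4.6} and \eqref{4.8}, the operators $A_i'\psi=\sum_Rc_R(\psi)\one_{E_{R,i}}W$ satisfy
\begin{equation}\label{4.10}
\|A_i'\|_{\cB_{2r,2p}}\leq C2^{-i(n-d)(1-1/p)/2}.
\end{equation}
By construction, $W\psi=\sum_\mu A_\mu\psi+\sum_{i\geq0}A_i'\psi$ almost everywhere. By the Aoki--Rolewicz theorem, some positive power of the quasi-norm of $\cB_{2r,2p}$ is equivalent to a subadditive functional. Since $d<n$ and $p>1$, the bounds \eqref{4.9} and \eqref{4.10} show that both series converge in $\cB_{2r,2p}$. This proves \eqref{4.4} for $z=-1$.

\emph{Step 6: General $z$.} Let $\psi\in\cN_z$, and let $\psi_1$ be its orthogonal projection onto $\cN$ in $H^1(\Om)$. Then $\psi-\psi_1\in H_0^1(\Om)$ and $(-\Delta-z)(\psi-\psi_1)=(z+1)\psi_1$. Hence
\[
W\psi=W\psi_1+(z+1)WR_0^D(z)\psi_1.
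\]
The operator $WR_0^D(z)$ is bounded in $L^2(\Om)$. By the case $p=\infty$, $W=1$ of what has been proved, the embedding $\cN\to L^2(\Om)$ belongs to $\cB_{d,\infty}\subset\cB_{2r,2p}$. This completes the proof.
\end{proof}

\begin{theorem}\label{t4.3}
Assume Hypothesis \ref{h4.1}, and let $V\in L^p(\Om)$ and $z\in\rho(H^D)\cap\rho(H_0^D)\cap\rho(H_0^N)$. Then
\begin{equation}\label{4.11}
\big\|M(z)M_0(z)^{-1}-I\big\|_{\cB_{r,p}(\cG^N)}\leq C(z)\big\|[I+K^D(z)]^{-1}\big\|\,\|V\|_{L^p(\Om)}.
\end{equation}
Suppose in addition that $k>n/2$, with $k\geq p$ if $\Om$ is unbounded. Then
\begin{equation}\label{4.12}
\frac{{\det}_k(I+K^N(z))}{{\det}_k(I+K^D(z))}={\det}_m\big(M(z)M_0(z)^{-1}\big)e^{\tr(T_{k,m}(z))}
\end{equation}
for every integer $m\leq k$ such that
\begin{equation}\label{4.13}
m>r\quad\text{or}\quad m=p=n/2.
\end{equation}
In particular, if $n=k=2$, then
\begin{equation}\label{4.14}
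\frac{{\det}_2(I+K^N(z))}{{\det}_2(I+K^D(z))}=\det\big(M(z)M_0(z)^{-1}\big)e^{-\tr(K^N(z)-K^D(z))}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{l4.2}, $X=uP^N(z)$ and $Y=[vP^D(\ol z)]^*$ belong to $\cB_{2r,2p}$, with quasi-norms at most $C(z)\|V\|_{L^p}^{1/2}$. Then \eqref{4.11} follows from \eqref{3.8}, the inequality $s_{2j-1}(YAX)\leq\|A\|s_j(Y)s_j(X)$, and the Cauchy--Schwarz inequality. Condition \eqref{4.13} implies $\cB_{2r,2p}\subset\cB_{2m}$, so Theorem \ref{t3.3} and Lemma \ref{l2.3}\,$(ii)$ give \eqref{4.12}. For $n=2$, the inequality $r<1$ is equivalent to $(2-d)(p-1)>0$. Thus $m=1$ is admitted, and $\tr(T_{2,1})=-\tr(YX)=-\tr(XY)=-\tr(K^N-K^D)$.
\end{proof}

Next we prove that $\cB_{r,p}$ is optimal. Write $\Om_t=\{x\in\Om\,|\,\delta(x)<t\}$. To ensure that $d$ is the true dimension of the boundary, we assume
\begin{equation}\label{4.15}
|B(x,h)\setminus\Om|\geq ch^n,\quad|B(x,h)\cap\Om_t|\geq ch^dt^{n-d},\qquad x\in\dOm,\ 0<t\leq h\leq1.
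\end{equation}
This holds for Lipschitz domains with compact boundary and for the snowflake, with the values of $d$ given above.

\begin{theorem}\label{t4.4}
Assume Hypothesis \ref{h4.1} and \eqref{4.15}, and let $(a_j)\in\ell^{r,p}$ be positive and nonincreasing. Then there exist $c>0$ and $0\leq V\in L^p(\Om)$ of bounded support such that $M(-1)M_0(-1)^{-1}-I$ is nonnegative in $\cG^N$ and, for every $j\in\bbN$, its $j$th eigenvalue is at least $ca_j$.

In particular, for $m\in\bbN$, these eigenvalues belong to $\ell^m$ for all such potentials only if \eqref{4.13} holds.
\end{theorem}

\begin{proof}
Again let $\cN=\cN_{-1}$. We first show that for all small $t>0$ there is a subspace of $\cN$ of dimension at least $ct^{-d}$ on which
\begin{equation}\label{4.16}
\|\psi\|_{L^2(\Om_t)}\geq ct\|\psi\|_{H^1(\Om)}.
\end{equation}
The zero extension of $w\in H_0^1(\Om)$ vanishes on a fixed fraction of each ball $B(x,2t)$, $x\in\dOm$. Cover $\Om_t$ by such balls with bounded overlap. The Poincar\'e inequality then gives
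\begin{equation}\label{4.17}
\|w\|_{L^2(\Om_t)}\leq Ct\|\nabla w\|_{L^2(\Om)},\qquad w\in H_0^1(\Om).
\end{equation}
For small $h>0$, let $\{x_i\}$ be a maximal $4h$-separated subset of $\dOm$. The balls $B(x_i,5h)$ cover $\Om_h$, and $|\Om_h|\geq ch^{n-d}$, so there are at least $ch^{-d}$ points $x_i$. For $\zeta=(\zeta_i)$ put
\[
\phi(x)=\sum_i\zeta_i\min\{1,(2-|x-x_i|/h)_+\},\qquad x\in\Om.
\]
The summands have disjoint supports. Thus $\|\phi\|_{H^1(\Om)}\leq Ch^{n/2-1}|\zeta|$, and for $t=\eta h$, $0<\eta<1$, \eqref{4.15} gives $\|\phi\|_{L^2(\Om_t)}\geq c\eta^{(n-d)/2}h^{n/2}|\zeta|$. Let $\psi$ be the orthogonal projection of $\phi$ onto $\cN$. Applying \eqref{4.17} to $\phi-\psi$, one obtains
\[
\|\psi\|_{L^2(\Om_t)}\geq\big(c\eta^{(n-d)/2}-C\eta\big)h^{n/2}|\zeta|.
\]
Since $n-d\leq1$, we can fix $\eta$ so that the bracket is positive. Then $\zeta\mapsto\psi$ is injective, and \eqref{4.16} holds on its range because $\|\psi\|_{H^1(\Om)}\leq\|\phi\|_{H^1(\Om)}$.

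Now set $t_i=c_02^{-i/d}$, $i\geq0$, with $c_0$ so small that the subspace belonging to $t_i$ has dimension at least $2^{i+1}$. Define
\[
V=\sup_{i\geq0}a_{2^i}\,t_i^{-2}\,\one_{\Om_{t_i}}.
\]
By \eqref{4.1}, $|\Om_{t_i}|\leq Ct_i^{n-d}$. As $(2p-n+d)/d=p/r$, it follows for $p<\infty$ that
$\|V\|_{L^p}^p\leq C\sum_i2^{ip/r}a_{2^i}^p<\infty$. For $p=\infty$ one has $r=d/2$, and $V$ is bounded. Let $A=v|_{\cN}$. By \eqref{4.16} and the min-max principle,
\[
s_j(A)^2\geq ca_{2^i}\geq ca_j,\qquad2^i\leq j<2^{i+1}.
\]
By \eqref{3.2}, $\ga_N\colon\cN\to\cG^N$ is unitary. By \eqref{3.8} it transforms $A^*[I+K^D(-1)]^{-1}A$ into $M(-1)M_0(-1)^{-1}-I$. Since $K^D(-1)\geq0$, the former operator is at least $(1+\|K^D(-1)\|)^{-1}A^*A$. This proves the lower bound.

Finally, $\ell^{r,p}\subset\ell^m$ holds only if $m>r$ or $m=r\geq p$. Since $r\leq n/2\leq p$, this is \eqref{4.13}.
\end{proof}

\begin{remark}\label{r4.5}
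In the setting of \cite{GLMZ05}, where $p=2$, the Hilbert--Schmidt property of the boundary operator improves to $\cB_{2/3,2}$ for $n=2$ and to $\cB_{4/3,2}$ for $n=3$, in the space $H^{-1/2}(\dOm)$. On Lipschitz domains in $\bbR^4$, $m=2$ suffices for all $p\geq2$, although the determinants in $L^2(\Om)$ require $k\geq3$.\hfill$\diamond$
\end{remark}

\section{A Jost--Pais Formula for a Single Determinant}\label{s5}

On the half-line, \eqref{1.1} is formally the case of \eqref{3.5} in which $S$ comes from a Volterra kernel, so that $\det(I+uS)=1$. We now construct right inverses of $-\Delta-z$ in $\bbR^n$ for which this determinant tends to $1$. They are radial analogs of the Green's functions of Faddeev \cite{Fa66}. The boundary values of Faddeev's solutions play a similar role in Nachman's reconstruction method \cite{Na88}.

\begin{hypothesis}\label{h5.1}
In addition to Hypothesis \ref{h3.1}, suppose that $0\notin\ol\Om$ and
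\[
k>\max\{n/2,\,n-2\}.
\]
Assume that $V\in L^p(\Om\cap B)$ for every ball $B$, where $p=n/2$ if $n\geq3$, and $p$ is some number in $(1,2)$ if $n=2$.
\end{hypothesis}

Up to a translation, the condition $0\notin\ol\Om$ only means that $\Om$ is not dense. Thus Hypothesis \ref{h5.1} holds with $k=2$ in the situation of \cite[Theorem 6.11]{GLMZ05}. The boundary need not be compact.

Fix $z\in\bbC\setminus[0,\infty)$, and let $\kappa=(-z)^{1/2}$ with $\operatorname{Re}\kappa>0$. Let $\Pi_\ell$ be the orthogonal projection in $L^2(S^{n-1})$ onto the spherical harmonics of degree $\ell$, and put $\nu_\ell=\ell+(n-2)/2$. With $\sI_\nu$ and $\sK_\nu$ the modified Bessel functions, the kernel of $(-\Delta-z)^{-1}$ in $L^2(\bbR^n)$ has the partial wave expansion
\[
G_0(z,x,x')=\sum_{\ell\geq0}\frac{\sI_{\nu_\ell}(\kappa\min\{|x|,|x'|\})\,\sK_{\nu_\ell}(\kappa\max\{|x|,|x'|\})}{(|x||x'|)^{n/2-1}}\,
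\Pi_\ell\Big(\frac x{|x|},\frac{x'}{|x'|}\Big).
\]
For $L\in\bbN$, let $G_L(z)$ be the integral operator with kernel
\begin{equation}\label{5.1}
G_L(z,x,x')=G_0(z,x,x')-\sum_{\ell<L}\frac{\sK_{\nu_\ell}(\kappa|x|)\,\sI_{\nu_\ell}(\kappa|x'|)}{(|x||x'|)^{n/2-1}}\,
\Pi_\ell\Big(\frac x{|x|},\frac{x'}{|x'|}\Big).
\end{equation}
This kernel depends neither on $\Om$ nor on $V$. Its partial waves of degree $\ell<L$ vanish for $|x|>|x'|$.

Suppose that $V$ has bounded support, and extend it by zero. By \eqref{4.3}, $G_0(z)v\in\cB_{2k}(L^2(\Om),H^1(\Om))$. The sum in \eqref{5.1} contributes to $G_L(z)v$ a bounded operator of finite rank. Its range lies in $\cN_z$, because $\sK_\nu(\kappa|x|)$ decays exponentially and $0\notin\ol\Om$. Hence
\begin{equation}\label{5.2}
S_L=G_L(z)v\in\cB_{2k}\big(L^2(\Om),H^1(\Om)\big),\qquad(-\Delta-z)S_Lf=vf.
\end{equation}

\begin{lemma}\label{l5.2}
Assume Hypothesis \ref{h5.1}, let $V$ have bounded support, and put $\la=\nu_L-1/2$. Then
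\begin{equation}\label{5.3}
\lim_{L\to\infty}\big\||x|^{\la}\,uG_L(z)v\,|x|^{-\la}\big\|_{\cB_k(L^2(\Om))}=0.
\end{equation}
\end{lemma}

\begin{proof}
Write $x=e^t\omega$ with $(t,\omega)\in Z=\bbR\times S^{n-1}$. Choose a compact interval $J=[t_0,t_1]$ such that $V=0$ for $t\notin J$. The unitary map $f\mapsto|x|^{n/2}f$ from $L^2(\bbR^n)$ onto $L^2(Z)$ transforms the operator in \eqref{5.3} into
\begin{equation}\label{5.4}
W_1\bigg(\bigoplus_{\ell\geq0}\one_Je^{\la t}g_\ell\,e^{-\la t}\one_J\otimes\Pi_\ell\bigg)W_2.
\end{equation}
Here $W_1=e^tu$ and $W_2=e^tv$ belong to $L^{2p}(Z)$, and, with $\nu=\nu_\ell$, the operator $g_\ell$ has the kernel
\[
g_\ell(t,t')=\sI_\nu\big(\kappa e^{\min\{t,t'\}}\big)\sK_\nu\big(\kappa e^{\max\{t,t'\}}\big)
-\one_{\{\ell<L\}}\sK_\nu(\kappa e^t)\sI_\nu(\kappa e^{t'}).
\]
For $f\in L^2(J)$, the function $y=g_\ell f$ is the unique solution of
\begin{equation}\label{5.5}
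-y''+(\nu^2-ze^{2t})y=f\quad\text{on }J
\end{equation}
subject to
\begin{equation}\label{5.6}
\begin{cases}
y(t_1)=y'(t_1)=0,&\ell<L,\\
y'(t_0)=(\nu+a_\ell)y(t_0),\quad y'(t_1)=-(\nu+b_\ell)y(t_1),&\ell\geq L.
\end{cases}
\end{equation}
The second line says that the Cauchy data of $y$ are proportional to those of $\sI_\nu(\kappa e^t)$ at $t_0$, and to those of $\sK_\nu(\kappa e^t)$ at $t_1$. Uniqueness holds because these two functions are linearly independent. By the recurrence relations for Bessel functions,
\[
a_\ell=\frac{w_0\sI_{\nu+1}(w_0)}{\sI_\nu(w_0)},\qquad
b_\ell=\frac{w_1\sK_{\nu-1}(w_1)}{\sK_\nu(w_1)},\qquad w_j=\kappa e^{t_j}.
\]
For fixed $w\neq0$ and $\nu\to\infty$, one has $\sI_\nu(w)\sim(w/2)^\nu/\Gamma(\nu+1)$ and $\sK_\nu(w)\sim\Gamma(\nu)(2/w)^\nu/2$ (see \cite[Sect.\ 10.41]{NIST}). So the denominators do not vanish for $\ell\geq L$ if $L$ is large, and $a_\ell,b_\ell\to0$ as $\ell\to\infty$.

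We next realize this boundary value problem as a small perturbation of a translation invariant problem on $\bbR$. The operator $P_\ell=-(\partial_t-\la)^2+\nu^2$ has the symbol $(\nu-\la+i\xi)(\nu+\la-i\xi)$. Put
\begin{equation}\label{5.7}
m_L(\xi,\ell)=\big(\xi^2+(\nu_\ell-\la)^2\big)^{-1/2}\big(\xi^2+(\nu_\ell+\la)^2\big)^{-1/2},
\end{equation}
and let $B_\ell$ be the Fourier multiplier with symbol $m_L(\cdot,\ell)^{1/2}$. It maps $H^{-1}(\bbR)$ onto $L^2(\bbR)$ and $L^2(\bbR)$ onto $H^1(\bbR)$, and $B_\ell P_\ell B_\ell$ is unitary in $L^2(\bbR)$. Let $\delta_s$ be the Dirac measure at $s$. Since $|\nu_\ell-\la|\geq1/2$,
\[
\|B_\ell\|^2\leq\frac2\la,\qquad
\|B_\ell\delta_s\|_{L^2}^2\leq\frac1{2\pi}\int_\bbR\frac{d\xi}{\xi^2+1/4}=1.
\]
Consider the potential
\[
q_\ell=-ze^{2t}\one_J+\one_{\{\ell\geq L\}}(a_\ell\delta_{t_0}+b_\ell\delta_{t_1}),
\]
acting from $H^1(\bbR)$ to $H^{-1}(\bbR)$. For large $L$ and all $\ell$,
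\[
\|B_\ell q_\ell B_\ell\|\leq2|z|e^{2t_1}\la^{-1}+\sup_{j\geq L}(|a_j|+|b_j|)\leq1/2.
\]
Hence $C_\ell=[B_\ell(P_\ell+q_\ell)B_\ell]^{-1}$ exists, and $\|C_\ell\|\leq2$.

Let $h\in L^2(J)$. Then $\phi=B_\ell C_\ell B_\ell h\in H^1(\bbR)$ solves $(P_\ell+q_\ell)\phi=h$, so $y=e^{-\la t}\phi$ solves $-y''+\nu^2y+q_\ell y=e^{-\la t}h$ on $\bbR$. Outside $J$ this reads $y''=\nu^2y$, and we know that $e^{\la t}y\in L^2(\bbR)$.

If $\ell<L$, then $\nu<\la$, which forces $y=0$ for $t>t_1$. Moreover, $y\in C^1(\bbR)$ in this case. If $\ell\geq L$, then $\nu>\la$, so $y$ is a multiple of $e^{\nu t}$ for $t<t_0$ and of $e^{-\nu t}$ for $t>t_1$. Its derivative jumps by $a_\ell y(t_0)$ at $t_0$ and by $b_\ell y(t_1)$ at $t_1$. In both cases $y|_J$ satisfies \eqref{5.5} and \eqref{5.6} with $f=e^{-\la t}h$. Thus
\[
\one_Je^{\la t}g_\ell\,e^{-\la t}\one_J=\one_JB_\ell C_\ell B_\ell\one_J.
\]
Write $m_L^{1/2}=\bigoplus_\ell B_\ell\otimes\Pi_\ell$. It follows that \eqref{5.4} equals
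\[
\big(W_1m_L^{1/2}\big)\Big(\bigoplus_\ell C_\ell\otimes\Pi_\ell\Big)\big(W_2m_L^{1/2}\big)^*.
\]
For unbounded $V$, one checks this after multiplying on both sides by $\one_{\{|V|\leq j\}}$, and then lets $j\to\infty$. By Lemma \ref{lA.1}, the outer factors tend to zero in $\cB_{2k}$. The middle factor has norm at most $2$, and \eqref{5.3} follows.
\end{proof}

We can now prove the extension of \eqref{1.1}.

\begin{theorem}\label{t5.3}
Assume Hypothesis \ref{h5.1}, and let $z\in\bbC\setminus[0,\infty)$ and $\sharp\in\{D,N\}$.\\
$(i)$ Suppose that $V$ has bounded support. If $L$ is sufficiently large, then for every $\psi_0\in\cN_z$ the Jost equation
\begin{equation}\label{5.8}
\psi(x)=\psi_0(x)-\int_\Om G_L(z,x,x')V(x')\psi(x')\,d^nx'
\end{equation}
has a unique solution $\psi\in H^1(\Om)$, and $(-\Delta+V-z)\psi=0$. The Jost operator
\[
\cF_L^\sharp(z)\colon\cG^\sharp\to\cG^\sharp,\qquad\ga_\sharp\psi_0\mapsto\ga_\sharp\psi,
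\]
satisfies
\begin{equation}\label{5.9}
{\det}_k\big(I+K^\sharp(z)\big)=\lim_{L\to\infty}\Det_k\big(\cF_L^\sharp(z)\big).
\end{equation}
$(ii)$ For general $V$, let $\cF^\sharp_{L,R}(z)$ be the Jost operator of $V\one_{\{|x|<R\}}$. Then
\begin{equation}\label{5.10}
{\det}_k\big(I+K^\sharp(z)\big)=\lim_{R\to\infty}\lim_{L\to\infty}\Det_k\big(\cF_{L,R}^\sharp(z)\big).
\end{equation}
\end{theorem}

\begin{proof}
$(i)$ For each $L$, the weight $|x|^\la$ is bounded above and below on the support of $V$. Hence $uS_L$ is similar to the operator in \eqref{5.3}. By Lemma \ref{l5.2}, $-1\in\rho(uS_L)$ for large $L$, and ${\det}_k(I+uS_L)\to1$. In view of \eqref{5.2}, Lemma \ref{l3.2} applies with $S=S_L$. It gives the assertions about \eqref{5.8} and the identity
\[
{\det}_k\big(I+K^\sharp(z)\big)={\det}_k(I+uS_L)\,\Det_k\big(\cF_L^\sharp(z)\big).
\]
Letting $L\to\infty$ proves \eqref{5.9}.

$(ii)$ The Birman--Schwinger operator of the truncated potential is $\one_{\{|x|<R\}}K^\sharp(z)\one_{\{|x|<R\}}$. It converges to $K^\sharp(z)$ in $\cB_k$ as $R\to\infty$.
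\end{proof}

\begin{remark}\label{r5.4}
$(i)$ On the half-line, $\cN_z$ is spanned by $\psi_0(x)=e^{iz^{1/2}x}$, and the analog of \eqref{5.8} is the Volterra equation for $\psi=f_+(z,\cdot)$. The two Jost operators then multiply by $f_+(z,0)$ and $f_+'(z,0)/(iz^{1/2})$. Thus \eqref{5.9} corresponds exactly to \eqref{1.1}. In contrast to a Galerkin approximation, the solutions of \eqref{5.8} satisfy the full Schr\"odinger equation for each $L$.\\
$(ii)$ Eigenvalues of $H^D$ and $H^N$ are not excluded in Theorem \ref{t5.3}. For $z\in\rho(H^D)$ one has $\cF_L^N(z)=M(z)\cF_L^D(z)M_0(z)^{-1}$, which connects it with Theorem \ref{t3.3}.\\
$(iii)$ For $n\geq5$ we do not know whether \eqref{5.9} holds when $n/2<k\leq n-2$. These determinants are nevertheless determined by Jost operators. Applied to the potentials $\alpha V$, the theorem yields the entire function $\alpha\mapsto{\det}_{n-1}(I+\alpha K^\sharp(z))$, whose zeros give all nonzero eigenvalues of $K^\sharp(z)$ with their multiplicities.\hfill$\diamond$
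\end{remark}

\appendix

\section{A Carleman Estimate in Trace Ideals}\label{sA}

Here we prove the estimate used in Lemma \ref{l5.2}. It is a trace ideal version of the Carleman inequality of Jerison and Kenig \cite{JK85}. The use of bounds for spherical harmonics in this context is due to Jerison \cite{Je86}, and norms defined by the square root of the conjugated symbol were introduced by Haberman and Tataru \cite{HT13}.

We need the following case of the spectral cluster bounds of Frank and Sabin \cite[Theorem 2]{FS17}, in its dual form: for $n\geq3$ and $\ell\geq1$,
\begin{equation}\label{A.1}
\|w\Pi_\ell\ol w\|_{\cB_n(L^2(S^{n-1}))}\leq C\ell^{1-2/n}\|w\|^2_{L^n(S^{n-1})}.
\end{equation}
A bounded function $m(\xi,\ell)$ is identified with the operator $\bigoplus_\ell m(-i\partial_t,\ell)\otimes\Pi_\ell$ in $L^2(Z)$, where $Z=\bbR\times S^{n-1}$.

\begin{lemma}\label{lA.1}
Let $p$ and $k$ be as in Hypothesis \ref{h5.1}, and let $m_L$ be given by \eqref{5.7} with $\la=\nu_L-1/2$. Then, for every $W\in L^{2p}(Z)$,
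\[
\lim_{L\to\infty}\big\|Wm_L^{1/2}\big\|_{\cB_{2k}(L^2(Z))}=0.
\]
\end{lemma}

\begin{proof}
For $m\geq0$ and $q\geq1$, abbreviate
\[
[m]_q=\|Wm^{1/2}\|_{\cB_{2q}}^2=\|Wm\ol W\|_{\cB_q}.
\]
This quantity is monotone and subadditive in $m$. We take $L$ large throughout.

\emph{Step 1: A dyadic decomposition.} The function $\Pi_\ell(\omega,\omega)$ is constant and at most $C(1+\ell)^{n-2}$. Therefore
\begin{equation}\label{A.2}
[m]_q\leq C\|W\|_{L^{2q}}^2\bigg(\sum_\ell(1+\ell)^{n-2}\int_\bbR m(\xi,\ell)^q\,d\xi\bigg)^{1/q}.
\end{equation}
Indeed, for $q=1$ this is a computation of a Hilbert--Schmidt norm, and the version for $q=\infty$ is trivial. Complex interpolation as in \cite[Theorem 4.1]{Si05} gives the remaining cases.

Let $e_\la=(\xi^2+\nu_\ell^2+\la^2)^{-1}$, and let $\chi_\si$ be the indicator function of the set where $|\xi|\leq\si$ and $|\nu_\ell-\la|\leq\si$. Then
\begin{equation}\label{A.3}
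m_L\leq Ce_\la+2\sum_\si(\la\si)^{-1}\chi_\si,
\end{equation}
where $\si$ runs over the powers of $2$ in $[1,\la/2]$. To see this, put $D=(\xi^2+(\nu_\ell-\la)^2)^{1/2}\geq1/2$. If $D\geq\la/4$, then $m_L\leq Ce_\la$. Otherwise, choose $\si$ with $\si/2\leq D<\si$ and use $m_L\leq(\la D)^{-1}$.

From \eqref{A.2} one obtains
\begin{equation}\label{A.4}
\begin{aligned}
{}[e_\la]_q&\leq C\la^{n/q-2}\|W\|_{L^{2q}}^2,&&q>n/2,\\
(\la\si)^{-1}[\chi_\si]_q&\leq C\la^{(n-2)/q-1}\si^{2/q-1}\|W\|_{L^{2q}}^2,&&q\geq1.
\end{aligned}
\end{equation}
If $n=2$, take $q=p\in(1,2)$. Then $[m_L]_k\leq[m_L]_p\leq C\la^{2/p-2}\|W\|_{L^{2p}}^2\to0$, which proves the lemma.

Let $n\geq3$. Taking $q=k\geq2$ gives
\[
[m_L]_k\leq C\big(\la^{n/k-2}+\la^{(n-2)/k-1}\ln\la\big)\|W\|^2_{L^{2k}}.
\]
This tends to zero for bounded, compactly supported $W$. Such functions are dense in $L^n(Z)$. It therefore remains to prove for them the uniform bound
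\begin{equation}\label{A.5}
[m_L]_k\leq C\|W\|_{L^n}^2.
\end{equation}

\emph{Step 2: The elliptic term.} One has $e_\la\leq(\xi^2+\nu_\ell^2)^{-1}$. Under the unitary map used in \eqref{5.4}, $W(\xi^2+\nu_\ell^2)^{-1}\ol W$ becomes $W_0(-\Delta)^{-1}\ol{W_0}$ in $L^2(\bbR^n)$, where $W_0(e^t\omega)=e^{-t}W(t,\omega)$. Since $\|W_0\|_{L^n(\bbR^n)}=\|W\|_{L^n(Z)}$ and $k>n/2$, Cwikel's estimate in \eqref{4.3} gives $[e_\la]_k\leq C\|W\|_{L^n}^2$.

\emph{Step 3: The dyadic terms.} The case $q=n/2$ of \eqref{A.4} reads
\begin{equation}\label{A.6}
(\la\si)^{-1}[\chi_\si]_{n/2}\leq C(\si/\la)^{4/n-1}\|W\|_{L^n}^2.
\end{equation}
We claim that also
\begin{equation}\label{A.7}
(\la\si)^{-1}[\chi_\si]_n\leq C(\si/\la)^{2/n}\|W\|_{L^n}^2.
\end{equation}
For $s\in[0,1/\si]$, let $E_s$ be the orthogonal projection in $L^2(\bbR)$ onto the functions that are constant on each interval $J_i=s+[i/\si,(i+1)/\si)$, $i\in\bbZ$. The average of $E_s$ over $s$ is convolution with $\si(1-\si|t|)_+$. Its symbol $(2\si/\xi)^2\sin^2(\xi/(2\si))$ is nonnegative, and at least $1/2$ for $|\xi|\leq\si$. Hence
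\begin{equation}\label{A.8}
\chi_\si\leq2\sum_{|\nu_\ell-\la|\leq\si}\si\int_0^{1/\si}E_s\otimes\Pi_\ell\,ds.
\end{equation}
The operator $W(E_s\otimes\Pi_\ell)\ol W$ is an orthogonal sum over $i$. Its $i$th block has the same nonzero eigenvalues as $\Pi_\ell w_i^2\Pi_\ell$, and thus as $w_i\Pi_\ell w_i$, where
\[
w_i(\omega)^2=\si\int_{J_i}|W(t,\omega)|^2\,dt.
\]
Jensen's inequality gives $\sum_i\|w_i\|_{L^n}^n\leq\si\|W\|_{L^n}^n$. In \eqref{A.8} one has $1\leq\ell\leq2\la$, so \eqref{A.1} yields
\[
\|W(E_s\otimes\Pi_\ell)\ol W\|_{\cB_n}
\leq C\la^{1-2/n}\Big(\sum_i\|w_i\|_{L^n}^{2n}\Big)^{1/n}
\leq C\la^{1-2/n}\si^{2/n}\|W\|_{L^n}^2.
\]
The sum in \eqref{A.8} has at most $3\si$ terms. This proves \eqref{A.7}.

Finally, let $k_0=\min\{k,n\}$ and $\theta=n/k_0-1\in[0,1)$. H\"older's inequality for the singular values gives $[\chi_\si]_k\leq[\chi_\si]_{k_0}\leq[\chi_\si]_{n/2}^\theta[\chi_\si]_n^{1-\theta}$. By \eqref{A.6} and \eqref{A.7},
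\[
(\la\si)^{-1}[\chi_\si]_k\leq C(\si/\la)^{1-(n-2)/k_0}\|W\|_{L^n}^2.
\]
The exponent is positive because $k_0>n-2$. The sum over dyadic $\si\leq\la/2$ is therefore bounded independently of $\la$. Together with \eqref{A.3} and Step 2, this proves \eqref{A.5}.
\end{proof}

\end{document}
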